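\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ass}[subsection]{Assumption}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The exact range of Ziegler pairs]
{From Ziegler's hexagon to the exact range of Ziegler pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

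\begin{abstract}
For an arrangement of $d$ lines whose Jacobian syzygies have minimal degree $r$, set $\kappa=d-2-r$. Dimca and Sticlaru proved that Ziegler's hexagonal arrangements have $\kappa=2$ when the six vertices are on a conic, and $\kappa=1$ otherwise. We determine all the jumps of this kind: two positive integers $\kappa'\le\kappa$ are the values of this invariant for two arrangements with the same intersection lattice if and only if $\kappa\le3\kappa'-1$. All these jumps occur for rational arrangements with only double and triple points. We also compute $r$ for the arrangements joining $m$ points of a conic to $n$ other points of it, and we give a closed formula, in terms of the Pascal line, which generalizes the octic of Dimca and Sticlaru.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A:f=0$ be an arrangement of $d\ge2$ lines in the complex projective plane $\PP^2$, with $f\in S=\C[x,y,z]$. We write $L(\A)$ for its intersection lattice, $J=(f_x,f_y,f_z)$ for its Jacobian ideal and $I$ for the saturation of $J$. The Jacobian syzygies form the graded module
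$$D_0(f)=\{(a,b,c)\in S^3\ :\ af_x+bf_y+cf_z=0\},$$
and $\mdr(f)$ denotes the least degree of a nonzero syzygy. One has $\mdr(f)\le d-2$, with equality exactly for the nodal arrangements. We measure the distance to this bound by
\begin{equation}
\label{eqK}
\kappa(\A)=d-2-\mdr(f).
\end{equation}

Two arrangements with isomorphic lattices and different values of $\mdr$ will be called a {\it Ziegler pair}. The first such pair is due to G. Ziegler \cite{Z}, and S. Yuzvinsky \cite{Y} met the same lattice in his study of formality. It is the smallest case of the following construction. Take $3\le m\le n$ and two disjoint sets $P=\{p_1,\ldots,p_m\}$ and $Q=\{q_1,\ldots,q_n\}$ in $\PP^2$, whose points we call the {\it vertices}. Let $\A(P,Q)$ consist of the lines $L_{ij}:\ell_{ij}=0$ joining $p_i$ to $q_j$.

\begin{ass}
\label{Ass}
The $mn$ lines $L_{ij}$ are distinct, and every singular point of $\A(P,Q)$ which is not a vertex is a double point.
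\end{ass}

Under this assumption the lattice depends only on $m$ and $n$. For $m=n=3$ we get the six sides and the three diagonals $L_{ii}$ of a hexagon, and we say that the arrangement is {\it hexagonal}. A. Dimca and G. Sticlaru proved the following in \cite{DS}.

\begin{thm}[Dimca--Sticlaru]
\label{thmDS}
Let $\A$ be a hexagonal arrangement satisfying Assumption \ref{Ass}. If the vertices are not on a conic, then $\mdr(f)=6$, that is $\kappa(\A)=1$. If they are on a conic, then $\mdr(f)=5$, that is $\kappa(\A)=2$, and $I_8\setminus J_8$ contains the product of the equations of the Pascal line, of the three diagonals and of a quartic.
\end{thm}

More Ziegler pairs have been found since. Dimca and P. Pokora showed that there is none with $d\le8$, see \cite{DP1}, and found a second one with $d=9$, for which $\kappa$ takes the values $2$ and $3$, see \cite{DP2}. C. Anghel, C. Anghel and R. Stan \cite[Theorem 1.2]{AAS} constructed pairs with $d=k(4n+1)+3$ and with values $2nk$ and $(2n+1)k$ of $\kappa$, for all $n,k\ge2$. Thus the jump of $\mdr$ is unbounded. In their pairs the two values of $\kappa$ have ratio at most $5/4$, and the multiplicities of the singular points grow with the jump.

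This leads to the question of {\it which jumps are possible}. Our first two results answer it completely in terms of $\kappa$. Let $m_p(\B)$ be the multiplicity of a singular point $p$ of an arrangement $\B$, and set
\begin{equation}
\label{eqC}
c(\A)=\max_{\B\subset\A}\ \min_{L\in\B}\ \sum_{p\in L\cap{\rm Sing}\,\B}(m_p(\B)-2),
\end{equation}
where $\B$ runs over the subarrangements with at least two lines. This integer depends only on $L(\A)$.

\begin{thm}
\label{thm1}
For any line arrangement $\A$ which is not nodal, one has
$$\frac{c(\A)}{3}<\kappa(\A)\le c(\A).$$
\end{thm}

The second inequality is a form of the usual addition-deletion estimate, compare \cite{ADS}. Our main result says that a single lattice can realize the whole interval.

\begin{thm}
\label{thm2}
For every integer $c\ge2$ there is an irreducible family of line arrangements with constant intersection lattice such that the following hold.
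\begin{enumerate}
\item The members $\A$ have only double and triple points, with exactly $c$ triple points on each line. In particular $c(\A)=c$.
\item For every integer $t$ with $c/3<t\le c$, some member $\A$, defined over $\Q$, has $\kappa(\A)=t$.
\end{enumerate}
\end{thm}

For $c=2$ the members are the hexagonal arrangements, and the two values are those in Theorem \ref{thmDS}. Theorems \ref{thm1} and \ref{thm2} have the following consequence.

\begin{cor}
\label{cor1}
Let $\kappa'\le\kappa$ be positive integers. There are line arrangements $\A$ and $\A'$ with $L(\A)\simeq L(\A')$, $\kappa(\A)=\kappa$ and $\kappa(\A')=\kappa'$ if and only if
$$\kappa\le3\kappa'-1.$$
In this case they exist for every sufficiently large number of lines, with only double and triple points. In particular, any Ziegler pair $\A:f=0$, $\A':f'=0$ of degree $d$ satisfies
$$3\mdr(f')-\mdr(f)\le2d-5,$$
and equality occurs with $\mdr(f')-\mdr(f)$ arbitrarily large.
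\end{cor}

Ziegler's own pair is the first case of equality. Next we extend Theorem \ref{thmDS} to all the arrangements $\A(P,Q)$. It is known from rigidity theory that conics govern the formality of these arrangements, see E. Bolker and B. Roth \cite{BR} and M. DiPasquale, J. Sidman and W. Traves \cite{DST}. The invariant $\mdr$ is finer: the hexagon is the only case in which it does not distinguish smooth conics from singular ones.

\begin{thm}
\label{thm3}
Let $3\le m\le n$ and let $\A(P,Q):f=0$ satisfy Assumption \ref{Ass}.
\begin{enumerate}
\item One has $(m-1)(n-1)+1\le\mdr(f)\le mn-n$.
\item For $n\ge4$, the lower bound is attained if and only if the vertices are on a singular conic. For $n=3$, it is attained if and only if they are on a conic.
\item If the vertices are on a smooth conic, then $\mdr(f)=mn-n$ for $m<n$, and $\mdr(f)=n^2-n-1$ for $m=n$.
\end{enumerate}
\end{thm}

Finally, suppose that $m=n$ and that the vertices are on a conic. We say that $P$ and $Q$ are {\it projectively related} if $p_i\mapsto q_i$ extends to an automorphism of the conic, when it is smooth, or to an isomorphism between its two lines, when it is singular. This always holds for $n=3$. Classically, the points $L_{ij}\cap L_{ji}$ with $i\neq j$ are then on a line $\ell=0$, the axis of the projectivity. For $n=3$ this is the Pascal line.

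\begin{thm}
\label{thm4}
Assume that $P$ and $Q$ are projectively related and that $\A(P,Q):f=0$ satisfies Assumption \ref{Ass}. Then the equations of the lines can be scaled so that $\ell_{ij}-\ell_{ji}=\ell$ for all $i<j$, and the form
$$h=\ell\cdot\sum_{i<j}\frac{f}{\ell_{ij}\ell_{ji}},$$
which is divisible by $\ell\,\ell_{11}\cdots\ell_{nn}$, belongs to $I_{d-1}$ but not to $J_{d-1}$, where $d=n^2$.
\end{thm}

The proofs are in Section 2, and none of them needs a computer. We describe a syzygy by the residues, in the sense of K. Saito \cite{Sa}, of the associated logarithmic $1$-form. These are rational functions on the lines, whose polar parts satisfy Vandermonde equations at the multiple points. Counting poles gives Theorem \ref{thm1}. For Theorem \ref{thm2} we introduce a product of configurations which puts new triple points on every line, in positions that can be chosen independently for the lines of the first factor. Aligned positions increase $\kappa$, while general positions are controlled by Rado's theorem. The idea of specializing directions in order to split a matrix into blocks comes from rigidity theory, see W. Whiteley \cite{W}. Section 3 contains examples.

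\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm1}}

Let $W$ be the space of linear forms in $x,y$. Choose coordinates such that $(0:0:1)$ is on no line of $\A$, and such that the line $x=0$ contains no singular point of $\A$. The lines of $\A$ are then
$$L_i:\ell_i=z-a_i=0,\qquad a_i\in W,\quad i=1,\ldots,d,$$
and $t=y/x$ is a coordinate on each of them. Let $\alpha_i$ be the coefficient of $y$ in $a_i$. If $L_i$ contains the point $p=(1:t_p:z_p)$, then
\begin{equation}
\label{eqL}
\ell_i=(z-z_px)-\alpha_i(y-t_px).
\end{equation}
In particular, the lines through $p$ have distinct $\alpha_i$.

For $k\ge1$, let $R_k(\A)$ be the space of $d$-tuples $(\rho_i)$ of rational functions of $t$ with the following two properties. We regard $\rho_i$ as a function on $L_i$.
\begin{enumerate}
\item[(R1)] Each $\rho_i$ is $O(t^{-k})$ as $t\to\infty$.
\item[(R2)] Let $p=(1:t_p:z_p)$ be any point of $\A$. For $L_i\ni p$, let $\sum_{b\ge1}\rho_{i,b}(t-t_p)^{-b}$ be the polar part of $\rho_i$ at $p$. Then
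$$\sum_{L_i\ni p}\rho_{i,b}\,\alpha_i^{\nu}=0\qquad\text{for all } b\ge1\text{ and }0\le\nu\le b.$$
\end{enumerate}

\begin{lem}
\label{lemR}
One has $\kappa(\A)\ge0$, and $D_0(f)_{d-2-k}\simeq R_k(\A)$ for every $k\ge1$.
\end{lem}

\proof
Let $\theta_E$ be the Euler derivation and let $D(\A)$ be the module of derivations $\theta$ with $\theta(\ell_i)\in(\ell_i)$ for all $i$. Then $D_0(f)\simeq D(\A)/S\theta_E$. By the exactness of the Koszul complex, the map
$$\theta\mapsto\eta=\iota_{\theta_E}\iota_\theta(\dd x\wedge\dd y\wedge\dd z)$$
identifies the derivations modulo $S\theta_E$ with the polynomial $1$-forms killed by $\iota_{\theta_E}$. Moreover $\ell_i$ divides $\theta(\ell_i)$ if and only if it divides $\eta\wedge\dd\ell_i$. Hence $D_0(f)_{d-2-k}$ is the space of $1$-forms $\eta$ with coefficients in $S_{d-1-k}$ such that $\iota_{\theta_E}\eta=0$ and $\ell_i\mid\eta\wedge\dd\ell_i$ for all $i$. The form $f(\dd\ell_1/\ell_1-\dd\ell_2/\ell_2)$ shows that $\kappa(\A)\ge0$.

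Let $k\ge1$. The decomposition of $\eta/f$ in partial fractions with respect to $z$ has no polynomial part, and the divisibility conditions give
\begin{equation}
\label{eqPF}
\frac{\eta}{f}=\sum_{i=1}^d\rho_i(x,y)\frac{\dd\ell_i}{\ell_i},
\end{equation}
with $\rho_i$ rational and homogeneous of degree $-k$. Conversely, take such functions $\rho_i$, and suppose that the form $\eta$ defined by \eqref{eqPF} is polynomial. The divisibility conditions clearly hold. Also $\iota_{\theta_E}\eta=f\sum\rho_i$ is a polynomial of degree less than $d$, while $f$ has degree $d$ in $z$. Hence $\iota_{\theta_E}\eta=0$.

It remains to decide when $\eta$ is polynomial, which is a local question in $(x:y)\in\PP^1$. Set $x=1$, $y=t$, and let $\OO$ be the local ring of $\PP^1$ at $t_0$. For a point $p$ of $\A$ with $t_p=t_0$, let $f_p$ be the product of the $\ell_i$ vanishing at $p$, and let $\omega_p$ be the corresponding part of the sum \eqref{eqPF}. The $f_p$ are monic and pairwise comaximal in $\OO[z]$, and their product is $f$. Therefore $\eta$ has coefficients in $\OO[z]$ if and only if each $f_p\omega_p$ does. As $f_p$ is monic, this means that the expansion
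$$\omega_p=\sum_{\nu\ge0}\frac{(t-t_p)^\nu}{(z-z_p)^{\nu+1}}\sum_{L_i\ni p}\rho_i\,\alpha_i^\nu\,\dd\ell_i$$
has coefficients in $\OO$. By \eqref{eqL}, this amounts to
\begin{equation}
\label{eqR2}
\sum_{L_i\ni p}\rho_{i,b}\,\alpha_i^\nu=\sum_{L_i\ni p}\rho_{i,b}\,\alpha_i^{\nu+1}=0\qquad\text{for }0\le\nu<b,
\end{equation}
which is (R2). Over $(x:y)=(0:1)$ there are only smooth points of $\A$, and the same argument says that no $\rho_i(x,y)$ has a pole along $x=0$. This is (R1).
\endproof

By Lemma \ref{lemR}, extending a tuple by zeros gives
\begin{equation}
\label{eqMon}
\kappa(\B)\le\kappa(\A)\qquad\text{for }\B\subset\A.
\end{equation}
At a point of multiplicity $m_p$, and for a fixed $b$, condition (R2) is a Vandermonde system with $b+1$ equations and $m_p$ unknowns. Hence {\it poles occur only at points with $m_p\ge3$, and they have order at most $m_p-2$}. Moreover, the polar parts allowed by (R2) form a space of dimension
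$$\tau'(\A)=\sum_{p\in{\rm Sing}\,\A}\binom{m_p-1}{2}.$$
A rational function vanishing at infinity is the sum of its polar parts. So $\dim R_1(\A)=\tau'(\A)$, in agreement with \cite[Theorem 1.4]{Der}. The subspace $R_{k+1}(\A)$ is defined by the vanishing of the coefficients of $t^{-1},\ldots,t^{-k}$ in the expansions of the $\rho_i$ at infinity. As $\sum\rho_i=0$, these are at most $(d-1)k$ independent conditions. This subspace is zero for $k=\kappa(\A)$, so
\begin{equation}
\label{eqCount}
\tau'(\A)\le(d-1)\kappa(\A).
\end{equation}

Assume now that $\A$ is not nodal, so that $c(\A)\ge1$. Let $\B$ attain the maximum in \eqref{eqC}, and write $m_p=m_p(\B)$. We have $m(m-2)\le3\binom{m-1}{2}$ for every integer $m\ge2$. Summing over the lines of $\B$, and using \eqref{eqCount} for $\B$ and \eqref{eqMon}, we get
$$|\B|\,c(\A)\le\sum_{p\in{\rm Sing}\,\B}m_p(m_p-2)\le3\tau'(\B)\le3(|\B|-1)\kappa(\A).$$
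Hence $c(\A)<3\kappa(\A)$.

For the other inequality, set $k=\kappa(\A)\ge1$ and take a nonzero $(\rho_i)\in R_k(\A)$. Let $\B$ now consist of the lines with $\rho_i\ne0$. The nonzero $\rho_i$ form an element of $R_k(\B)$, so their poles have order at most $m_p(\B)-2$. By (R1), each of them has at least $k$ poles, counted with multiplicity. Hence $k\le c(\A)$, and Theorem \ref{thm1} is proved.

\subsection{Proof of Theorem \ref{thm2}}

We work in the dual affine plane $W$. A {\it configuration} is a finite family $Z=(a_i)_{i\in E}$ of distinct points of $W$, no four of them collinear. A {\it triple} of $Z$ is a set $T\subset E$ of three indices whose points are collinear. The lines $z=a_i$ form an arrangement $\A(Z)$ with only double and triple points, and its triple points correspond to the triples of $Z$. We write $\kappa(Z)=\kappa(\A(Z))$.

To a triple $T$ we attach two nonzero vectors, each unique up to a scalar. Its {\it direction} $v_T\in W$ is the difference of two of its points. Its {\it relation} $r_T\in\C^E$ is supported on $T$ and satisfies $\sum_ir_{T,i}=0$ and $\sum_ir_{T,i}a_i=0$.

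\begin{lem}
\label{lemT}
For $j\ge1$, one has $\kappa(Z)\le j$ if and only if the vectors
\begin{equation}
\label{eqV}
r_T\otimes v_T^{\,j-1}\in\C^E\otimes\Sym^{j-1}W,
\end{equation}
where $T$ runs over the triples of $Z$, are linearly independent.
\end{lem}

\proof
After a linear change of $x,y$ we may take $v_T=y-t_Tx$, where $t_T$ is the value of $t$ at the triple point. By (R2), the elements of $R_1(\A(Z))$ are the vectors $\sum_T\lambda_T\,r_T/(t-t_T)$, with uniquely determined $\lambda_T\in\C$. Such a vector is $O(t^{-j-1})$ if and only if $\sum_T\lambda_Tt_T^\nu r_T=0$ for $0\le\nu\le j-1$. This says that $\sum_T\lambda_T\,r_T\otimes v_T^{\,j-1}=0$. Now apply Lemma \ref{lemR}.
\endproof

We define a product of two configurations $Z=(a_l)_{l\in E}$ and $G=(b_\sigma)_{\sigma\in\Sigma}$. Let $U=\Sigma^E$. Given linear maps $g_i:W\to W$ and numbers $s_{i,\sigma}$, for $i\in E$ and $\sigma\in\Sigma$, consider the points
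\begin{equation}
\label{eqProd}
a_{l,u}=a_l+\sum_{i\in E}\big(g_i(b_{u_i})+s_{i,u_i}(a_l-a_i)\big),\qquad(l,u)\in E\times U.
\end{equation}
For fixed $u$, they form the image of $Z$ under a homothety of ratio $1+\sum_is_{i,u_i}$, followed by a translation. For fixed $l$ and fixed $u'=(u_i)_{i\ne l}$, they form a translate of $g_l(G)$, since the term $s_{l,u_l}(a_l-a_l)$ is zero. We call the triples of these copies of $Z$ the {\it old} triples, and those of the copies of $G$ the {\it new} triples. Writing $\ep$ for standard basis vectors, their relations and directions are
\begin{equation}
\label{eqON}
(r_T\otimes\ep_u,\ v_T)\qquad\text{and}\qquad(\ep_l\otimes r_R\otimes\ep_{u'},\ g_l(v_R)).
\end{equation}
Here $T$ is a triple of $Z$, $R$ is a triple of $G$, and $r_R$ is placed in the $l$-th factor of $\C^U=(\C^\Sigma)^{\otimes E}$.

We call $g=(g_i)$ {\it admissible} if each $g_i$ is invertible and no vector $g_i(b_\sigma-b_{\sigma'})$ with $\sigma\ne\sigma'$ is parallel to a vector $a_l-a_{l'}$ with $l\ne l'$. This is a nonempty Zariski open condition, also among the families with all $g_i$ equal.

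\begin{lem}
\label{lemP}
Let $g$ be admissible. Multiply the maps $g_i$ by general scalars, and choose the $s_{i,\sigma}$ general. Then the points \eqref{eqProd} form a configuration, whose triples are exactly the old and the new ones.
\end{lem}

We denote such a configuration by $Z*_gG$. Up to scalars, the vectors \eqref{eqON} do not depend on the general choices made in this lemma.

\proof
Let $\M$ be the vector space of maps $E\times U\to W$ spanned by
$$M_0(l,u)=a_l,\qquad N_i(l,u)=g_i(b_{u_i}),\qquad
M_{i,\sigma}(l,u)=\begin{cases}a_l-a_i&\text{if }u_i=\sigma,\\0&\text{otherwise.}\end{cases}$$
Up to a scalar, our family of points is a general element of $\M$. The maps $M_0$ and $N_i$ together separate the indices, so the points are distinct.

Suppose that three distinct indices $\xi_\nu=(l_\nu,u^\nu)$, $\nu=1,2,3$, have collinear images under a general $M\in\M$, and hence under every $M\in\M$. Each $M$ then defines a linear map of rank at most $1$
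$$\overline M:\{r\in\C^3:r_1+r_2+r_3=0\}\to W,\qquad r\mapsto\sum_\nu r_\nu M(\xi_\nu).$$
In a vector space of maps of rank at most $1$ between two planes, either all the images are in one line, or all the maps kill one nonzero vector. Indeed, two maps of rank $1$ with different kernels and different images have a sum of rank $2$.

If $u^1=u^2=u^3$, then $M_0$ shows that we have an old triple. Otherwise, let $i$ be any index such that $u^1_i,u^2_i,u^3_i$ are not all equal. We claim that $l_1=l_2=l_3=i$.

Assume that this is false. If the $l_\nu$ are not all equal, then the image of $\overline M_0$ contains a nonzero difference $a_l-a_{l'}$. If they are all equal, then the image of $\overline M_{i,u^1_i}$ contains one. By admissibility, the image of $\overline N_i$ is a different line. So some $r\ne0$ is killed by all the maps $\overline M$. No entry of $r$ is zero, because $\M$ separates the indices. The equation $\overline N_i(r)=0$ now shows that the $u^\nu_i$ are pairwise distinct, since if two were equal, all three would be. For $\sigma=u^\nu_i$, the equation $\overline M_{i,\sigma}(r)=0$ then reads $r_\nu(a_{l_\nu}-a_i)=0$. So $l_\nu=i$ for all $\nu$, a contradiction.

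The claim shows that $i$ is the only coordinate in which the $u^\nu$ differ, and $N_i$ shows that we have a new triple. Finally, two distinct triples, old or new, share at most one index. Hence no four points are collinear.
\endproof

The next definition measures how many more triples a configuration can receive while keeping $\kappa\le j$.

\begin{definition}
Let $H_j(Z)$ be the quotient of $\C^E\otimes\Sym^{j-1}W$ by the span of the vectors \eqref{eqV}. For $Y\subset E$, let $H_j(Z)_Y$ be the image of $\C^Y\otimes\Sym^{j-1}W$ in $H_j(Z)$. We say that $Z$ has {\it property $P(j,\beta)$} if the vectors \eqref{eqV} are linearly independent and
$$\dim H_j(Z)_Y\ge\beta\,|Y|\qquad\text{for all }Y\subset E.$$
\end{definition}

\begin{lem}
\label{lemG}
Assume that $Z$ has property $P(j,\beta)$ with $\beta\ge1$, and that $G$ has property $P(1,\beta')$. Then $Z*_gG$ has property $P(j,\beta-1+\beta')$ for general $g$.
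\end{lem}

\proof
We use Rado's theorem in the following form, see \cite{Ra} and \cite[Section 11.2]{Ox}. Let $(\Gamma_i)_{i\in E}$ be a finite family of nonempty subsets of a finite-dimensional vector space. Then
$$\max_{\gamma_i\in\Gamma_i}\dim\langle\gamma_i:i\in E\rangle
=\min_{Y'\subset E}\Big(\dim\big\langle\textstyle\bigcup_{i\in Y'}\Gamma_i\big\rangle+|E|-|Y'|\Big).$$

Set $H=H_j(Z)$. For $v_i\in W$, let $\gamma_i\in H$ be the class of $\ep_i\otimes v_i^{\,j-1}$, and let $\Gamma$ be the span of the $\gamma_i$, $i\in E$. As $v_i$ varies, the vectors $\gamma_i$ span $H_{\{i\}}$. Fix $Y\subset E$. Rado's theorem in $H/H_Y$ gives a choice of $(v_i)$ with
\begin{equation}
\label{eqRado}
\dim(H_Y+\Gamma)=\min_{Y'}\big(\dim H_{Y\cup Y'}+|E|-|Y'|\big)\ge|E|+(\beta-1)|Y|.
\end{equation}
This lower bound is an open condition on $(v_i)$. So we may fix $(v_i)$ for which it holds for all $Y$. The case $Y=\emptyset$ shows that the $\gamma_i$ are independent.

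The vectors \eqref{eqON} are defined for every $g\in{\rm End}(W)^E$, admissible or not. The property to be proved consists of lower bounds for the ranks of finitely many matrices built from them, with entries polynomial in $g$. It is therefore enough to check these bounds for one $g$. We take the maps of rank one $g_i(w)=\lambda(w)v_i$, where $\lambda\in W^*$ vanishes on none of the $v_R$.

The vectors \eqref{eqV} of the old triples are independent, and the quotient by them is $H\otimes\C^U$. In this quotient the vectors of the new triples are nonzero multiples of $\gamma_l\otimes r_R\otimes\ep_{u'}$. They lie in $\Gamma\otimes\C^U$, which has the basis $\gamma_l\otimes\ep_u$ indexed by $E\times U$. This space is a direct sum of copies of $\C^\Sigma$, one for each pair $(l,u')$, and the new vectors are the relations $r_R$ in these copies. So they are independent, and the quotient $H'$ of $H\otimes\C^U$ by them fits in an exact sequence
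$$0\to\bigoplus_{(l,u')}H_1(G)\to H'\to(H/\Gamma)\otimes\C^U\to0.$$

Let $Y\subset E\times U$, and set $Y_u=\{l:(l,u)\in Y\}$. The space $H'_Y$ contains the classes of $\gamma_l\otimes\ep_u$ for $(l,u)\in Y$. By the assumption on $G$, these span a subspace of dimension at least $\beta'|Y|$ in the left term. The image of $H'_Y$ in the right term is $\bigoplus_u(H_{Y_u}+\Gamma)/\Gamma$, which has dimension at least $(\beta-1)|Y|$ by \eqref{eqRado}. Adding the two estimates proves the lemma.
\endproof

We also need lower bounds for $\kappa$. We call a nonzero vector $w\in\C^E$ {\it balanced in the direction $v$} if it is a linear combination of the relations $r_T$ with $v_T$ parallel to $v$. Directions are counted up to scalars.

\begin{lem}
\label{lemB}
{\rm(i)} If $Z$ has a vector balanced in $t\ge1$ directions, then $\kappa(Z)\ge t$.

{\rm(ii)} Assume that $Z$ and $G$ have vectors balanced in $t\geq 0$ and $t'$ directions respectively. If $g$ is admissible and all the $g_i$ are equal, then $Z*_gG$ has a vector balanced in $t+t'$ directions.
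\end{lem}

\proof
(i) For $t=1$ the arrangement is not nodal, so $\kappa(Z)\ge1$. For $t\ge2$, the $(t-2)$-nd powers of the $t$ directions are linearly dependent, since $\dim\Sym^{t-2}W=t-1$. Tensoring a dependence with $w$ gives a nontrivial dependence among the vectors $r_T\otimes v_T^{\,t-2}$. Hence $\kappa(Z)>t-1$ by Lemma \ref{lemT}.

(ii) Let $w$ and $w'$ be the two vectors, and consider the vector with entries $w_l\prod_{i\in E}w'_{u_i}$. By \eqref{eqON}, it is balanced in the directions of $w$, and in the images of the directions of $w'$ under the common map $g_i$. These $t+t'$ directions are distinct by admissibility.
\endproof

We use two kinds of second factor. The first is a fixed configuration $G_1$ of three collinear rational points. Here $H_1(G_1)_Y$ has dimension $\min(|Y|,2)$, so $G_1$ has property $P(1,2/3)$. The second is any configuration $G_2$ such that $\A(G_2)$ is hexagonal and satisfies Assumption \ref{Ass}. Its nine points form a $3\times3$ array whose triples are the rows and the columns. If the vertices of the hexagon are not on a conic, then $G_2$ has property $P(1,0)$. This follows from Lemma \ref{lemT} and either Theorem \ref{thmDS} or Theorem \ref{thm3}, whose proof below does not use this subsection.

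Fix $c\ge2$. Our family consists of the configurations obtained from a single point by $c-2$ successive products \eqref{eqProd} with $G_1$, followed by one product with some $G_2$. We allow all the parameters for which each stage is a configuration having only the old and the new triples. They form a Zariski open subset in the product of an affine space with $(\PP^2)^6$, the last factor giving the vertices of the hexagon. So the family is irreducible, its lattice is constant, and each point belongs to exactly $(c-2)+2=c$ triples. This proves (1).

For $0\le t\le c-2$, let $Z_t$ be the result of the first $t$ products when, at each stage, all the maps $g_i$ are equal. By Lemma \ref{lemB}, it has a vector balanced in $t$ directions. Its triples have exactly $t$ directions $v_1,\ldots,v_t$, and the triples of each direction partition the index set. For $t\ge1$, the powers $v_1^{t-1},\ldots,v_t^{t-1}$ form a basis of $\Sym^{t-1}W$. Hence $H_t(Z_t)$ is a direct sum of copies of $H_1(G_1)$, one for each triple, and the subspaces $H_t(Z_t)_Y$ split accordingly. Therefore
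\begin{equation}
\label{eqZt}
Z_t\text{ has property }P(t,2t/3).
\end{equation}
Now let $c/3<t\le c$. There are three cases.

\medskip

{\it Case $t\le c-2$.} Start from $Z_t$, and make the remaining $c-2-t$ products with $G_1$ using general $g$. By \eqref{eqZt} and Lemma \ref{lemG}, each stage has property $P(t,\beta)$, where $\beta$ starts at $2t/3$ and drops by $1/3$ at each step. Since $3t\ge c+1$, its last value is
$$\frac{2t}{3}-\frac{c-2-t}{3}=t-\frac{c-2}{3}\ge1.$$
So Lemma \ref{lemG} does apply at each step. It also applies to the last product, for which we take $g$ general and a hexagon not inscribed in a conic. The result has property $P(t,0)$, so $\kappa\le t$. It contains a homothetic copy of $Z_t$, so $\kappa\ge t$ by Lemma \ref{lemB} and \eqref{eqMon}.

\medskip

{\it Case $t=c-1$.} Take $Z_{c-2}*_gG_2$, with a hexagon not inscribed in a conic and with all the $g_i$ equal to one general map. Any relation $r_R$ of $G_2$ is balanced in one direction, so $\kappa\ge c-1$ by Lemma \ref{lemB}. For the opposite inequality, it is enough to check the independence of the vectors \eqref{eqV} with $j=c-1$ for one value of the common map. Take $w\mapsto\lambda(w)v$, with $\lambda$ as in the proof of Lemma \ref{lemG} and $v\ne 0$ not parallel to $v_1,\ldots,v_{c-2}$. The $(c-2)$-nd powers of $v_1,\ldots,v_{c-2},v$ form a basis of $\Sym^{c-2}W$, and the relations attached to each one of these directions are independent. Hence $\kappa\le c-1$.

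\medskip

{\it Case $t=c$.} Let $G_2$ be the grid $(\mu_ix+\nu_jy)_{1\le i,j\le3}$, with general $\mu_i,\nu_j\in\C$. Here the hexagon is inscribed in the conic $xy=0$. The tensor product of the affine relation among the $\mu_i$ with the one among the $\nu_j$ is balanced in the directions $x$ and $y$. Take $Z_{c-2}*_gG_2$ with all the $g_i$ equal. Then $\kappa\ge c$ by Lemma \ref{lemB}, and $\kappa\le c$ by Theorem \ref{thm1}.

\medskip

Each general choice above is made in a nonempty Zariski open subset of an affine space or of $(\PP^2)^6$, so it can be made over $\Q$. This completes the proof of Theorem \ref{thm2}.

\subsection{Proof of Corollary \ref{cor1}}

By Lemma \ref{lemR} and Theorem \ref{thm1}, one has $\kappa(\A)=0$ exactly when $\A$ is nodal. If $\A$ and $\A'$ have the same lattice and are not nodal, then
$$\kappa(\A)\le c(\A)=c(\A')<3\kappa(\A').$$
This proves the necessity, and by \eqref{eqK} it is the stated inequality for $\mdr$. For the sufficiency, apply Theorem \ref{thm2} with $c=3\kappa'-1$. To increase the number of lines, add to each arrangement a line missing its singular points. The function $\rho_i$ on this line has no pole, so it is zero by (R1). Hence $\kappa$ does not change.

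\begin{rk}
\label{rkSize}
The arrangements in Theorem \ref{thm2} are very large. They have $d=d_{c-2}\,9^{d_{c-2}}$ lines, where $d_0=1$ and $d_{s+1}=d_s3^{d_s}$. We do not determine the least $d$ for which a given pair $(\kappa',\kappa)$ occurs. In particular, as a function of $d$, our jumps grow more slowly than the jump $(d-3)/9$ obtained in \cite{AAS}, and they do not decide Terao's conjecture.
\end{rk}

\subsection{Proof of Theorem \ref{thm3}}

Set $\A=\A(P,Q)$. Each line contains one point of multiplicity $n$, one of multiplicity $m$, and otherwise only double points. So $\kappa(\A)\le c(\A)=m+n-4$. The $n$ lines through $p_1$ form a subarrangement with $\mdr=0$, so $\kappa(\A)\ge n-2$ by \eqref{eqMon}. This proves (1).

Let $V=\C^3$, with the basis $X,Y,Z$ dual to $x,y,z$, and represent the vertices by vectors in $V$. We identify $\Sym^eV$ with the dual of $S_e$, so that $p^e$ is the evaluation at $p$. A linear form $\ell\in S_1$ acts on $\Sym V$ as a derivation $\partial_\ell$. For $e=0$, the families in the next lemma are the self-stresses of rigidity theory.

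\begin{lem}
\label{lemS}
For $e\ge n-3$, one has $\kappa(\A)\ge e+2$ if and only if there are $F_{ij}\in\Sym^eV$, not all zero, such that for all $i$ and $j$
\begin{equation}
\label{eqS}
\partial_{\ell_{ij}}F_{ij}=0,\qquad\sum_{j'}\ell_{ij'}\otimes F_{ij'}=0,\qquad\sum_{i'}\ell_{i'j}\otimes F_{i'j}=0.
\end{equation}
\end{lem}

\proof
The statement depends neither on the coordinates nor on the scaling of the $\ell_{ij}$, so we may use the setting of Lemma \ref{lemR}. The poles of an element $(\rho_{ij})$ of $R_{e+2}(\A)$ are at the vertices, and have order at most $n-2\le e+1$. For a vertex $p\in L_{ij}$, consider the functional
$$h\mapsto\Res_p\big(\rho_{ij}\,h|_{L_{ij}}\,\dd t\big),\qquad h\in S_e,$$
where we set $x=1$. This identifies the polar parts of order at most $e+1$ at $p$ with the functionals vanishing on $\ell_{ij}S_{e-1}$, that is, with the kernel of $\partial_{\ell_{ij}}$ in $\Sym^eV$.

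The restriction $h|_{L_{ij}}$ is an arbitrary polynomial of degree at most $e$ in $t$. So the sum of the two polar parts on $L_{ij}$ satisfies (R1) if and only if the functionals at $p_i$ and $q_j$ are opposite. Call them $F_{ij}$ and $-F_{ij}$. Finally, in the notation of (R2), the functional at $p$ on a line $L_i$ takes the value $\rho_{i,b}\alpha_i^\nu$ on $(t-t_p)^{b-1-\nu}(z-z_p)^\nu$, for $0\le\nu<b\le e+1$. These polynomials form a basis of $S_e$. By \eqref{eqL}, the last two equations in \eqref{eqS} are therefore the conditions \eqref{eqR2} at $p_i$ and at $q_j$.
\endproof

Assume first that the lower bound in (1) is attained, and take $e=m+n-6$. By (R1), a nonzero $\rho_{ij}$ has at least $m+n-4$ poles. So it has poles of order exactly $n-2$ at $p_i$ and $m-2$ at $q_j$. Parametrize $L_{ij}$ by $s_0p_i+s_1q_j$. As a homogeneous function of degree $4-m-n$, $\rho_{ij}$ is then a multiple of $s_0^{2-m}s_1^{2-n}$. The homogeneous version $x\,\dd y-y\,\dd x$ of $\dd t$ is a multiple of $s_0\dd s_1-s_1\dd s_0$. Hence $F_{ij}(h)$ is proportional to the coefficient of $s_0^{m-3}s_1^{n-3}$ in $h(s_0p_i+s_1q_j)$. After scaling so that $\ell_{ij}=\det(p_i,q_j,\cdot)$, we can thus write
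$$F_{ij}=c_{ij}\,p_i^{m-3}q_j^{n-3},$$
with constants $c_{ij}$ not all zero. Cancel $p_i^{m-3}$ in the second equation of \eqref{eqS}. The result says that $\sum_jc_{ij}q_j^{n-2}$ is killed by $\partial_\ell$ for every $\ell$ vanishing at $p_i$. Arguing in the same way at $q_j$, we get
\begin{equation}
\label{eqPow}
\sum_jc_{ij}\,q_j^{n-2}=\lambda_i\,p_i^{n-2},\qquad\sum_ic_{ij}\,p_i^{m-2}=\mu_j\,q_j^{m-2},
\end{equation}
for some $\lambda_i,\mu_j\in\C$.

If $m=n=3$, then $\sum\lambda_ip_i^2=\sum c_{ij}p_iq_j=\sum\mu_jq_j^2$. If some $\lambda_i$ or $\mu_j$ is nonzero, the six squares are dependent, so the vertices are on a conic. Otherwise \eqref{eqPow} shows that $P$ and $Q$ are each contained in a line.

Let $n\ge4$. Recall that a set of at most $2s+1$ points of $\PP^2$ whose $s$-th powers are dependent contains $s+2$ collinear points, see \cite[Proposition 1]{EGH}. Apply this with $s=n-2$ to the first equation in \eqref{eqPow}, for a nonzero row of $(c_{ij})$. We find $n$ collinear points among $p_i,q_1,\ldots,q_n$. By Assumption \ref{Ass}, no point of $P$ is collinear with two points of $Q$. So $Q$ is contained in a line which misses $P$, and consequently all the $\lambda_i$ vanish. Up to a scalar, there is a unique relation $\sum c''_jq_j^{n-2}=0$, and all its coefficients are nonzero. Hence $c_{ij}=c'_ic''_j$. The second equation in \eqref{eqPow} shows that $\sum c'_ip_i^{m-2}$ is a multiple of $q_j^{m-2}$ for every $j$, so it is zero. The same fact with $s=m-2$ now shows that $P$ is contained in a line. This proves the necessity in (2).

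Assume from now on that the vertices are on a conic. If it is smooth, choose coordinates with $p_i=(1:u_i:u_i^2)$ and $q_j=(1:v_j:v_j^2)$. Suppose that it is singular. A line $L_{ij}$ contains only two vertices, so $P$ is on one component, $Q$ is on the other, and the node is not a vertex. We may then take $p_i=(1:0:u_i)$ and $q_j=(0:1:v_j)$. In the two cases $\ell_{ij}=\ell(u_i,v_j)$, where respectively
\begin{equation}
\label{eqUV}
\ell(u,v)=z-(u+v)y+uvx\qquad\text{and}\qquad\ell(u,v)=z-ux-vy.
\end{equation}

\begin{lem}
\label{lemI}
The system \eqref{eqS} has a nonzero solution if and only if there is a nonzero polynomial $F(u,v)$ with coefficients in $\Sym^eV$ such that
\begin{equation}
\label{eqF}
\deg_uF\le m-3,\qquad\deg_vF\le n-3,\qquad\partial_{\ell(u,v)}F=0.
\end{equation}
\end{lem}

\proof
Set $A(u)=\prod(u-u_i)$ and $B(v)=\prod(v-v_j)$. By Lagrange interpolation, an $m\times n$ matrix with entries in a vector space has zero row and column sums if and only if its entries are
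$$\frac{M(u_i,v_j)}{A'(u_i)B'(v_j)}$$
for a polynomial $M$ of bidegree at most $(m-2,n-2)$. This polynomial is unique. Given $F$, the polynomial $M=\ell(u,v)\otimes F$ therefore yields a nonzero solution of \eqref{eqS}.

Conversely, let $M$ correspond to the matrix $(\ell_{ij}\otimes F_{ij})$, and let $F$ be the coefficient of $z$ in $M$. Then $M-\ell(u,v)\otimes F$ and $\partial_{\ell(u,v)}F$ have bidegree at most $(m-1,n-1)$ and vanish at all the points $(u_i,v_j)$. So both are zero. The degree bounds follow, since $\ell(u,v)$ has degree $1$ in each variable.
\endproof

For a singular conic, $F=(X+uZ)^{m-3}(Y+vZ)^{n-3}$ satisfies \eqref{eqF} with $e=m+n-6$. Hence $\kappa(\A)=m+n-4$. For a smooth conic and $m=n$, $F=(X-uvZ)^{n-3}$ satisfies \eqref{eqF} with $e=n-3$. Hence $\kappa(\A)\ge n-1$. This completes the proof of (2).

To prove (3), let the conic be smooth. Set $e=n-3$ if $m<n$, and $e=n-2$ if $m=n$. We have to show that any solution $F$ of \eqref{eqF} is zero. In both cases $\deg_uF\le e-1$ and $\deg_vF\le e$. Write $F=F_0+vF_1$, where
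$$F_1=\frac{F(u,v)-F(v,u)}{v-u}.$$
Both $F_0$ and $F_1$ are symmetric in $u,v$ and have degree at most $e-1$ in $u$. So they are polynomials of total degree at most $e-1$ in $\xi_1=uv$ and $\xi_2=-u-v$. As $\ell(u,v)$ is symmetric, they are killed by $\partial_{\ell(u,v)}$. After homogenizing with a variable $\xi_3$, they have degree $e-1$ in $\xi_1,\xi_2,\xi_3$ and degree $e$ in $X,Y,Z$, and they are killed by
$$\xi_1\partial_X+\xi_2\partial_Y+\xi_3\partial_Z.$$
This is the raising operator of an action of $\mathfrak{sl}_2$ on the forms of degree $2e-1$ in these six variables. The lowering operator is $X\partial_{\xi_1}+Y\partial_{\xi_2}+Z\partial_{\xi_3}$, and our two forms have weight $(e-1)-e=-1$. A highest weight vector in a finite-dimensional representation has nonnegative weight. Hence $F_0=F_1=0$, and Theorem \ref{thm3} is proved.

\subsection{Proof of Theorem \ref{thm4}}

By assumption, a M\"obius transformation sends each $u_i$ to $v_i$. Substitute it for $v$ in \eqref{eqUV} and clear the denominator. We get a polynomial $\tilde\ell(u,v)$ with coefficients in $S_1$, of degree at most $1$ in each variable, such that $\tilde\ell_{ij}=\tilde\ell(u_i,u_j)$ is an equation of $L_{ij}$. Then
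$$\tilde\ell(u,v)-\tilde\ell(v,u)=(u-v)\ell$$
for a linear form $\ell$, which is nonzero since $L_{12}\ne L_{21}$. It vanishes at all the points $L_{ij}\cap L_{ji}$ with $i\ne j$, so it is an equation of the axis. For $i<j$ set
$$\ell_{ij}=\frac{\tilde\ell_{ij}}{u_i-u_j},\qquad\ell_{ji}=\frac{\tilde\ell_{ji}}{u_i-u_j}.$$
Then $\ell_{ij}-\ell_{ji}=\ell$, and
\begin{equation}
\label{eqH}
h=\sum_{i<j}\Big(\frac{f}{\ell_{ji}}-\frac{f}{\ell_{ij}}\Big)=\sum_{i,j}(u_j-u_i)\frac{f}{\tilde\ell_{ij}}.
\end{equation}
On the other hand, the derivative of $f$ along a vector $w\in V$ is
$$\partial_wf=\sum_{i,j}\tilde\ell_{ij}(w)\frac{f}{\tilde\ell_{ij}}.$$

Let $p$ be a singular point of $\A(P,Q)$. We claim that there is $w\in V$ with $\tilde\ell_{ij}(w)=u_j-u_i$ for all the lines $L_{ij}$ through $p$. This is clear at a double point. At $p_i$ we have $\tilde\ell(u_i,v)=\ell'+v\ell''$ with $\ell',\ell''$ independent, and we take $\ell'(w)=-u_i$ and $\ell''(w)=1$. The points $q_j$ are treated in the same way. For such a $w$, the difference $h-\partial_wf$ is a multiple of $f$ in the local ring at $p$. Since $f\in J$, the form $h$ belongs to $J$ locally at every singular point. Hence $h\in I_{d-1}$.

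Suppose that $h\in J_{d-1}$, that is $h=\partial_wf$ for some $w$. The forms $f/\tilde\ell_{ij}$ are linearly independent, so \eqref{eqH} gives $\tilde\ell_{ij}(w)=u_j-u_i$ for all $i,j$. Then $w\ne0$, and $w$ lies on $L_{11}$, $L_{22}$ and $L_{33}$. These three lines have no common vertex, which contradicts Assumption \ref{Ass}. This proves Theorem \ref{thm4}.

\section{Ziegler's octic and a Ziegler pair of degree 20}

Ziegler's arrangement is given by
\begin{multline*}
f_Z=xyz(x+y-z)(x-y+z)(2x-2y+z)\\
\cdot(2x-y-2z)(2x+y+z)(2x-y-z)=0.
\end{multline*}
Its diagonals are the coordinate lines, and its Pascal line is $\ell=y-3z=0$. We scale the equations of opposite sides so that their difference is $\ell$, and multiply them. This gives
$$\begin{aligned}
Q_1&=(2x+2y-2z)(2x+y+z),\\
Q_2&=(2x-y-z)(2x-2y+2z),\\
Q_3&=(2x-y-2z)(2x-2y+z).
\end{aligned}$$
Up to a constant, the form in Theorem \ref{thm4} is
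$$xyz(y-3z)(Q_1Q_2+Q_1Q_3+Q_2Q_3).$$
Expanding the last factor gives $4q_Z$, where $q_Z$ is the quartic that Dimca and Sticlaru found with SINGULAR in \cite[Section 3]{DS}.

\begin{rk}
Assumption \ref{Ass} holds for general parameters $u_i,v_j$ in both cases of \eqref{eqUV}. Indeed, an unwanted triple point involves three lines with six distinct vertices, and moving one of these vertices along the conic destroys it. So for $n\ge4$, Theorem \ref{thm3} gives a Ziegler pair of degree $mn$ in which {\it both} arrangements have their vertices on a conic. The jump of $\mdr$ is $m-2$ if $m<n$, and $n-3$ if $m=n$. For instance, $(m,n)=(4,5)$ gives two arrangements of $20$ lines with the same lattice, with $\mdr=13$ for the singular conic and $\mdr=15$ for the smooth one.
\end{rk}

\end{document}
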